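\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Jac}{Jac}

\title{The group law on an arbitrary tropical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
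\begin{document}\maketitle

\section{Introduction}

Vigeland \cite{V} defined the Jacobian of a smooth tropical plane curve by
means of stable intersections. For a cubic of genus one he used tropical lines
to identify this group with the cycle of the curve, and hence with $S^1$. We
determine the Jacobian of every tropical curve in every dimension, and we find
the optimal bound on the degree of the hypersurfaces needed to produce its
group law. Say that linear equivalence on $C$ is \emph{generated in degree $k$}
if the principal divisors are generated by the differences
$\divv f-\divv f'$, where $f$ and $f'$ are tropical forms of degree $k$ with
the same support.

\begin{theo}\label{main}
Let $C\subset\pp^n_{tr}$ be a connected tropical curve of degree $d$ and genus
$g$, with arbitrary weights and arbitrary vertices.
\begin{enumerate}
\item We have $\Jac(C)\cong(S^1)^g\times\Phi(C)$, where $\Phi(C)$ is a finite
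group computed from the weights in Proposition \ref{phi}. Every finite abelian
group occurs, already for plane curves.
\item The torus $(S^1)^g$ is $H_1(C,\rr)/\Lambda$, where $\Lambda$ consists of
the cycles whose coefficient on each edge is divisible by the weight of that
edge. The isomorphism is given by integrating lattice length along chains.
\item If $d\ge2$, linear equivalence on $C$ is generated in degree
$\lfloor d/2\rfloor$. This bound is optimal for all $d\ge2$ and $n\ge2$.
\item If $C$ is smooth and has full support, then the principal divisors are
generated by differences of hyperplane sections, whatever the degree and the
genus.
\end{enumerate}
\end{theo}

The closest earlier work is that of Yoshitomi \cite{Y1,Y2}. He supplied a full
proof of injectivity in Vigeland's theorem, and showed that
$\Jac(C)\cong(S^1)^g$ for plane curves whose edges all have weight $1$. He
gives no bound on the degrees of the auxiliary curves. For abstract metric
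graphs the Abel--Jacobi theorem is due to Mikhalkin and Zharkov \cite{MZ}; see
also \cite{BF}. Most of our work goes into parts 3 and 4, which are proved in
Section \ref{divsec}. Parts 1 and 2 then follow in Section \ref{lawsec} by a
weighted version of the period argument of \cite{MZ,BF}.

\section{Definitions}

We use the max-plus convention, and write tropical expressions in ordinary
notation. Let $e_0,\dots,e_n$ be the standard basis of $\rr^{n+1}$ and put
$\one=e_0+\dots+e_n$. The \emph{tropical projective space} is
$\pp^n_{tr}=\rr^{n+1}/\rr\one$. It contains the lattice $\zz^{n+1}/\zz\one$
and carries the norm
\[
|x|=\max_i x_i-\min_i x_i .
\]
A lattice vector $u$ is primitive exactly when the differences $u_i-u_j$ have
greatest common divisor $1$. We write $\hat u$ for the representative of $-u$
whose smallest coordinate is $0$. Inequalities between vectors are meant
coordinatewise, and $t_+=\max\{t,0\}$.

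Let $\Ga_k$ be the set of vectors in $\zz_{\ge0}^{n+1}$ with coordinate sum
$k$. A \emph{form of degree $k$} with \emph{support}
$\mathcal A\subseteq\Ga_k$, $\mathcal A\ne\emptyset$, is an expression
\[
f(x)=\max_{\al\in\mathcal A}\bigl(\lambda_\al+\ip{\al}{x}\bigr),
\qquad\lambda_\al\in\rr .
\]
Its \emph{Newton polytope} is the convex hull of $\mathcal A$, and it has
\emph{full support} if $\mathcal A=\Ga_k$. Its corner locus is the hypersurface
$V(f)\subset\pp^n_{tr}$. A \emph{hyperplane} is the hypersurface of a linear
form with full support.

\section{Tropical curves}
\subsection{Basic properties}

\begin{Def}
A \emph{tropical curve} is a finite connected one-dimensional polyhedral
complex $C\subset\pp^n_{tr}$ whose edges are segments and rays with rational
directions. Each edge $E$ has a weight $m_E\in\zz_{>0}$, and at each vertex $V$
we require $\sum_{E\ni V}m_Eu_E=0$, where $u_E$ is the primitive vector pointing
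from $V$ along $E$. The \emph{genus} of $C$ is its first Betti number.
\end{Def}

Adding the balancing conditions at all vertices, we find that
\begin{equation}\label{degree}
\sum_{\text{rays }E}m_E\hat u_E=d\,\one
\end{equation}
for an integer $d$, the \emph{degree} of $C$. We say that $C$ has \emph{full
support} if $\hat u_E\in\{e_0,\dots,e_n\}$ for every ray $E$. We call $C$
\emph{smooth} if all weights are $1$, all vertices are $3$-valent, and at each
vertex two of the directions extend to a basis of the lattice. For $n=2$ these
notions agree with those of \cite{V}.

\subsection{Intersections with hypersurfaces}

We parametrize the edges of $C$ by lattice length, so that primitive vectors
have length $1$. Let $\ph\colon C\to\rr$ be continuous and piecewise linear,
with integer slopes and finitely many pieces. Then $\divv\ph$ is the formal sum
of points in which $P$ has coefficient
\[
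\sum m_E\cdot(\text{outgoing slope of $\ph$ at $P$ along $E$}),
\]
the sum running over the directions that leave $P$. The coefficients of
$\divv\ph$ add up to the weighted sum of the slopes of $\ph$ at infinity.

For a form $f$ of degree $k$ we put $\divv f=\divv\bigl((f-kx_0)|_C\bigr)$, as
in \cite{AR}. This is the stable intersection of $C$ and $V(f)$. Indeed, the
formula gives the usual multiplicity at a transversal crossing, and the total
multiplicity near a point does not change under small translations of $f$.

\begin{lem}\label{local}
At every vertex $V$ of a curve of degree $d$ we have
$\sum_{E\ni V}m_E\hat u_E\le d\,\one$.
\end{lem}

\begin{proof}
By balancing, the sum is $d_V\one$ for some integer $d_V$. Let
$h=\max_i(x_i-V_i)-x_0$. The slope of $h$ along an edge leaving $V$ in direction
$u$ is the coordinate $\hat u_0$. The same holds for the slope at infinity along
a ray of direction $u$. Hence $\divv h$ has coefficient $d_V$ at $V$, and its
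coefficients add up to $d$. They are all nonnegative, because $h$ is convex and
$C$ is balanced.
\end{proof}

\section{Divisors on tropical curves}\label{divsec}

\begin{Def}
The \emph{weight} $m_P$ of a point $P\in C$ is the greatest common divisor of
the weights of the edges containing $P$. The group $\Div(C)$ is freely
generated by the weighted points $m_PP$, and $\Div^0(C)$ is the subgroup of
divisors whose coefficients add up to $0$. A divisor is \emph{principal} if it
equals $\divv f-\divv f'$ for two forms with the same Newton polytope. The
\emph{Jacobian} $\Jac(C)$ is $\Div^0(C)$ modulo the principal divisors.
\end{Def}

\begin{remark}
The condition on Newton polytopes is that of \cite{Y2}. If one only asks for
equal degrees, distinct points on the cycle of a cubic can become equivalent;
see \cite[Section 1]{Y1}.

Weighted points are suggested in Section 4 of the 2004 version of \cite{V},
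which asks what the weight of a vertex should be. By Theorem \ref{gen} below,
the coefficients at $P$ of the principal divisors form exactly the group
$m_P\zz$, so our choice is forced. In Vigeland's example
$V(z^8\oplus x^2y^6\oplus x^5z^3)$ the edges have weights $2,3,5$, and the
vertex has weight $1$. On finite weighted graphs, divisors with such a
divisibility condition are studied in \cite{LT}.
\end{remark}

Let $\RR(C)$ be the group of \emph{bounded} continuous piecewise linear
functions on $C$ with integer slopes and finitely many pieces. Such a function
is eventually constant on each ray, and we call this constant its \emph{limit}
on the ray. If $\ph\in\RR(C)$ is not constant, then $\divv\ph\neq0$, since the
coefficient is negative at any boundary point of the set where $\ph$ is maximal.

If $f$ and $f'$ have the same Newton polytope, then $(f-f')|_C\in\RR(C)$. For
$k\ge1$, let $\RR_k(C)$ be the subgroup generated by the functions $(f-f')|_C$
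with $f,f'$ of degree $k$ and with the same support. Let
$\RR_k^\circ(C)\subseteq\RR_k(C)$ be the subgroup obtained by using only forms
of full support. Both groups contain the constants. Both increase with $k$, as
one sees by adding $\max_ix_i$ to $f$ and to $f'$. We shall find out when they
are all of $\RR(C)$.

\subsection{Reduction to vertices and rays}

Fix $k\ge1$. For a nonempty proper subset $A\subset\Ga_k$ with complement $A^c$,
put
\[
\gamma_A(x)=\Bigl(\min_{\al\in A}\ip{\al}{x}-\max_{\al\in A^c}\ip{\al}{x}\Bigr)_+ .
\]
If $\gamma_A(x)>0$, we call $A$ a \emph{layer} of $x$, and $\gamma_A(x)$ its
\emph{gap}. The layers of $x$ are nested. They correspond to the intervals
between consecutive values of $\ip{\cdot}{x}$ on $\Ga_k$, and the gaps are the
lengths of these intervals. We have $\gamma_A(-x)=\gamma_{A^c}(x)$, and for
every nonempty $S\subseteq\Ga_k$,
\begin{equation}\label{cake}
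\max_{\al\in S}\ip{\al}{x}-\min_{\al\in\Ga_k}\ip{\al}{x}
=\sum_{A\cap S\ne\emptyset}\gamma_A(x).
\end{equation}

For a vertex $V$ of valence $r$, let $Q_k(V)$ be the quotient of $\zz^r$ by the
vectors $(\gamma_A(u_E))_{E\ni V}$. Taking outgoing slopes at all vertices gives
a homomorphism
\[
\operatorname{sl}\colon\RR(C)\longrightarrow\bigoplus_VQ_k(V).
\]
(Slopes of polynomials at a vertex, with no restriction on the degree, are
studied in \cite{I}.)

All the functions we need come from one construction. Given a point $P$, write
$y_\al=\ip{\al}{x-P}$. Given pairs $(a_\al,b_\al)\in(\rr\cup\{+\infty\})^2$ for
$\al\in\Ga_k$, at least one of which has both entries finite, put
\begin{equation}\label{psi}
\psi(x)=\Bigl(\min_{\al}(y_\al+a_\al)-\max_\al(y_\al-b_\al)\Bigr)_+ .
\end{equation}

\begin{lem}\label{bump}
The restriction of $\psi$ to $C$ lies in $\RR_k(C)$, and in $\RR^\circ_k(C)$ if
all $b_\al$ are finite. If all $a_\al$ and $b_\al$ are at most $\eta$, where
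$\eta>0$, then $\psi(x)=0$ for $|x-P|\ge2\eta$.
\end{lem}

\begin{proof}
Let $I=\{\al:a_\al<\infty\}$ and $I'=\{\al:b_\al<\infty\}$. For $S\subseteq I$,
let $f_S$ be the maximum of the terms $y_\al+a_\al$ with $\al\in S$ and the terms
$y_\al-b_\al$ with $\al\in I'$. This is a form with support $S\cup I'$. The
inclusion--exclusion formula for a minimum gives
\[
\psi=\min_{\al\in I}f_{\{\al\}}-f_\emptyset=\sum_{S\subseteq I}(-1)^{\#S+1}f_S .
\]
Choose $\al_0\in I\cap I'$, and pair each $S\not\ni\al_0$ with
$S\cup\{\al_0\}$. The two forms in a pair have opposite signs and the same
support, which proves the first claim. The second follows from
$\max y_\al-\min y_\al=k|x-P|$.
\end{proof}

\begin{prop}\label{reduce}
Let $G$ be $\RR_k(C)$ or $\RR_k^\circ(C)$. The map $\operatorname{sl}$ is
surjective and vanishes on $G$. If $G$ contains functions with arbitrarily
prescribed limits on the rays, then
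\[
\RR(C)/G\cong\bigoplus_VQ_k(V).
\]
\end{prop}

\begin{proof}
A small tent function on an edge $E$, starting at $V$, has slope $1$ at $V$ along
$E$ and no other nonzero slope at a vertex. So $\operatorname{sl}$ is surjective.
Near $V$, any form of degree $k$ is a constant plus
$\max_{\al\in S}\ip{\al}{x-V}$ for some $S$. Hence $\operatorname{sl}(G)=0$ by
\eqref{cake}.

Now let $\operatorname{sl}(\ph)=0$. After subtracting an element of $G$, we may
assume that $\ph$ has bounded support. We show in three steps that
$\ph\in\RR_k^\circ(C)$.

$\bullet$ \emph{Step 1.} Take $P=V$ in \eqref{psi}, and let $\e>0$ be small. If
one pair $(a_\al,b_\al)$ is $(\e,0)$ and the others are $(2\e,2\e)$, then
$\psi=\e$ near $V$. If the pairs are $(0,\e)$ on $A$ and $(\e,0)$ on $A^c$, then
$\psi(x)=\gamma_A(x-V)$ near $V$. By Lemma \ref{bump} these functions lie in
$\RR^\circ_k(C)$ and vanish outside a small neighbourhood of $V$. Every real
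number is an integer multiple of some small $\e$. Thus, after subtracting an
integer combination of these functions, we may assume that $\ph$ vanishes near
every vertex. Treating the edges separately, we may assume that $\ph$ is
supported in a compact segment $J$ in the interior of one edge $E$.

$\bullet$ \emph{Step 2.} Let $u$ be the direction of $E$. Choose $\eta>0$ such
that the $2\eta$-neighbourhood of $J$ meets $C$ only in the interior of $E$. For
$P\in J$ and small $r,r'>0$, consider the trapezoid function
\[
T(P+su)=\bigl(\min\{r,\ r',\ r+s,\ r'-s\}\bigr)_+ ,
\]
extended by zero to $C$. Let $i,j$ be indices with $q=u_i-u_j>0$. Apply
\eqref{psi} in degree $1$, with the pair $(qr,0)$ at $e_i$, the pair $(qr',0)$ at
$e_j$, and $(\eta,\eta)$ elsewhere. On the line $P+\rr u$, the terms belonging to
$e_i$ and $e_j$ alone give $qT$. The other terms can only decrease $\psi$. They
play no role for $-r\le s\le r'$, provided that $r$ and $r'$ are below a bound
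depending only on $\eta$ and $u$. Hence $\psi|_C=qT$. The numbers $u_i-u_j$ have
greatest common divisor $1$, so $T\in\RR_1^\circ(C)$.

$\bullet$ \emph{Step 3.} Identify $J$ with $[0,\ell]$, and record the changes of
slope of a function supported in $J$ as a formal sum of symbols $[s]$, $s\in J$.
The trapezoids of Step 2 give all the sums
\begin{equation}\label{par}
[s]-[s+r]-[s+r']+[s+r+r']
\end{equation}
with small $r,r'>0$ and $s,s+r+r'\in J$. Let $X$ be the free abelian group on $J$
modulo these sums. Subdividing $r$ and $r'$ and telescoping, we see that
\eqref{par} vanishes in $X$ without the smallness condition. So
$s\mapsto[s]-[0]$ is additive on $J$, and extends to a homomorphism $\rr\to X$.
The sum $\sum n_s[s]$ attached to $\ph$ satisfies $\sum n_s=0$ and
$\sum n_ss=0$, and is therefore zero in $X$. A function supported in $J$ is
determined by its changes of slope. Hence $\ph$ is an integer combination of
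trapezoids.
\end{proof}

\subsection{Separating directions by layers}

The number $\lfloor d/2\rfloor$ in Theorem \ref{main} comes from the following
lemma. By a \emph{level} of $w$ we mean a nonempty set
$L_t=\{\al\in\Ga_k:\ip{\al}{w}=t\}$.

\begin{lem}\label{private}
Let $W\subset\zz^{n+1}$ be a nonempty finite set of primitive vectors, each with
smallest coordinate $0$, such that $\sum_{w\in W}w\le(2k+1)\one$. Then there are
$w\in W$ and $t\in\zz$ with the following properties.
\begin{enumerate}
\item The set $A=\{\al\in\Ga_k:\ip{\al}{w}\ge t\}$ is a layer of $w$ with gap
$1$, and is not a layer of any other element of $W$.
\item If $|w|\le k$ and $k\ge2$, then every $p\in\rr^{n+1}$ for which
$\ip{\cdot}{p}$ is constant on $L_t$ lies in $\rr\one+\rr w$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be the largest norm of an element of $W$. Among the elements of norm $N$,
let $w$ have the largest coordinate sum. Fix indices $i,j$ with $w_i=N$ and
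$w_j=0$. Since $w$ is primitive, its coordinates generate $\zz/N$. We shall use
the following observation several times.
\begin{quote}
$(*)$ Let $\mu\in\Ga_k$, and let $c$ be an integer vector with $0\le c\le\mu$.
Suppose that $v\equiv\ip{c}{w}\pmod N$ and $-N<v-\ip{\mu}{w}<N$. Then $L_v$
contains a vector that agrees with $c$ outside the coordinates $i$ and $j$.
\end{quote}
To see this, complete $c$ to an element of $\Ga_k$ by adding copies of $e_i$ and
$e_j$ in all possible ways. The resulting values of $\ip{\cdot}{w}$ form a
progression with step $N$, whose first term is at most $\ip{\mu}{w}$ and whose
last term is at least $\ip{\mu}{w}$. So the progression contains $v$.

$\bullet$ \emph{Case 1: $N>k$.} No nonempty proper subset of $\zz/N$ is invariant
under translation by all the coordinates of $w$. We can therefore choose indices
$b_1,\dots,b_k$ one after another, with repetitions allowed and $0<w_{b_r}<N$,
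such that the subset sums of $w_{b_1},\dots,w_{b_k}$ take at least $k+1$ values
modulo $N$. Put
\[
\mu=e_{b_1}+\dots+e_{b_k},\qquad\nu=\mu-e_{b_k},\qquad s=\ip{\nu}{w}.
\]
Then $s<\ip{\mu}{w}<s+N$. By $(*)$, the function $\ip{\cdot}{w}$ takes at least
$k+1$ values in $[s,s+N)$ on $\Ga_k$. It takes the values $s$ and $s+N$ at
$\nu+e_j$ and $\nu+e_i$. Thus $w$ has at least $k+1$ layers that contain
$\nu+e_i$ but not $\nu+e_j$. Their gaps are positive integers with sum $N$, so at
least $2(k+1)-N$ of them have gap $1$.

Any other $w'\in W$ has at most $(w'_i-w'_j)_+\le w'_i$ layers that contain
$\nu+e_i$ but not $\nu+e_j$. Since
\[
\sum_{w'\ne w}w'_i\le2k+1-N<2(k+1)-N,
\]
one of our layers of gap $1$ belongs to $w$ alone.

$\bullet$ \emph{Case 2: $2\le N\le k$.} Choose a minimal set $B$ of indices such
that the $w_b$, $b\in B$, generate $\zz/N$. Note that $0<w_b<N$ for $b\in B$. Let
$o_b$ be the order of $w_b$ in $\zz/N$, and let $r=\#B$. By minimality, for each
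$b\in B$ there is a prime divisor of $N$ that divides $w_{b'}$ for all
$b'\in B\smallsetminus\{b\}$ and does not divide $w_b$. These $r$ primes are
distinct. Hence $o_b\le N/2^{r-1}$, and
\[
\sum_{b\in B}o_b\le\frac{rN}{2^{r-1}}\le N\le k .
\]
Put $\mu=\sum_bo_be_b+(k-\sum_bo_b)e_i$ and $t=\ip{\mu}{w}$, so that $N$ divides
$t$. Consider the box $\prod_{b\in B}[0,o_b]$ in the span of the $e_b$. From
$(*)$ we obtain three kinds of elements of $\Ga_k$.
\begin{itemize}
\item[(i)] Each corner $c$ of the box gives an element $\al_c\in L_t$.
\item[(ii)] Choose $c^*=\sum_bc_b^*e_b$ with integers $0\le c^*_b<o_b$ and
$\ip{c^*}{w}\equiv-1\pmod N$. It gives an element $\al^*\in L_{t-1}$.
\item[(iii)] For an index $l\notin B\cup\{i,j\}$, choose $c=\sum_bc_be_b$ with
integers $0\le c_b<o_b$ and $\ip{c+e_l}{w}\equiv0\pmod N$. Apply $(*)$ to
$c+e_l\le\mu-e_b+e_l$, for any $b\in B$; this is allowed since $-N<w_b-w_l<N$.
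We get an element $\beta_l\in L_t$ whose $l$-th coordinate is $1$ and which
vanishes outside $B\cup\{i,j,l\}$.
\end{itemize}
In particular $A$ is a layer of $w$ with gap $1$.

To prove property 2, subtract an element of $\rr\one+\rr w$ from $p$ so that
$p_i=p_j=0$. Then $\ip{\al_c}{p}=\ip{c}{p}$. The corner $c=0$ shows that the
constant value on $L_t$ is $0$, and the other corners give $p_b=0$ for $b\in B$.
Finally the $\beta_l$ give $p_l=0$.

To finish property 1, suppose that $A$ is a layer of $w'\in W$. As $-1$ generates
$\zz/N$ and $B$ is minimal, no $c^*_b$ is zero. So $c^*$ is an interior point of
the box, and $c^*=\sum\theta_cc$ is a convex combination of the corners with all
$\theta_c>0$. The vector $\sum\theta_c(\al_c-\al^*)$ is supported on $\{i,j\}$,
has coordinate sum $0$, and has scalar product $1$ with $w$. It therefore equals
$(e_i-e_j)/N$. Each $\ip{\al_c-\al^*}{w'}$ is a positive integer, so
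\[
1\le\sum_c\theta_c\ip{\al_c-\al^*}{w'}=\frac{w'_i-w'_j}{N}\le1 .
\]
It follows that $w'_i=N$, $w'_j=0$, and $\ip{\al_c-\al^*}{w'}=1$ for every corner
$c$. Thus $\delta=w'-w$ satisfies $\delta_i=\delta_j=0$ and
$\ip{c-c^*}{\delta}=0$ for every corner, whence $\delta_b=0$ for $b\in B$. For
the remaining indices,
\[
\delta_l=\ip{\beta_l-\al^*}{\delta}=\ip{\beta_l-\al^*}{w'}-1\ge0 .
\]
So $w'$ has norm $N$ and $w'\ge w$. By the choice of $w$, we get $w'=w$.

$\bullet$ \emph{Case 3: $N=1$.} Take $t=1$, and let $S=\{l:w_l=1\}$. Then
$e_l+(k-1)e_j\in A$ if and only if $l\in S$. If $A$ is a layer of $w'\in W$, the
coordinates of $w'$ in $S$ therefore exceed those outside $S$, and $w'=w$. If
$k\ge2$, a vector $p$ as in property 2 is constant on $S$ and constant outside
$S$, as required.
\end{proof}

\begin{lem}\label{ends}
If $d\le2k+1$, then $\RR_k(C)$ contains functions with arbitrarily prescribed
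limits on the rays. If $C$ has full support, the same is true of
$\RR_1^\circ(C)$, for any $d$.
\end{lem}

\begin{proof}
Let $\Omega$ be a nonempty set of rays. It suffices to find a ray
$\rho\in\Omega$ such that, for all small $\e>0$, some function in our group has
limit $\e$ on $\rho$ and limit $0$ on the other rays of $\Omega$. Indeed, by
induction we can then prescribe the limits on $\Omega\smallsetminus\{\rho\}$, and
afterwards correct the limit on $\rho$.

Let $\rho=P+\rr_{\ge0}u$ be a ray, and let $L$ be a level of $u$. Let $L^+$ and
$L^-$ be the subsets of $\Ga_k$ where $\ip{\cdot}{u}$ is larger, respectively
smaller, than on $L$. In \eqref{psi}, take the pairs
\[
(\e,0)\ \text{ on }L,\qquad(-K,\infty)\ \text{ on }L^+,\qquad
(\infty,-K)\ \text{ on }L^-,
\]
with $K$ large. Call a direction $u'$ \emph{compatible} if $\ip{\cdot}{u'}$ is
constant on $L$, strictly larger on $L^+$, and strictly smaller on $L^-$. On a
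ray $P'+\rr_{\ge0}u'$ with compatible direction, the limit of $\psi$ is
\begin{equation}\label{limit}
\Bigl(\e+\min_{\al\in L}\ip{\al}{P'-P}-\max_{\al\in L}\ip{\al}{P'-P}\Bigr)_+ .
\end{equation}
On any other ray the limit is $0$. This is clear if $\ip{\cdot}{u'}$ is not
constant on $L$. Otherwise some difference $y_\al-y_\beta$, with $(\al,\beta)$ in
$L^+\times L$ or in $L\times L^-$, is bounded above on the ray, and it is enough
to take $K$ larger than this bound.

If $C$ has full support, let $k=1$ and take any $\rho\in\Omega$, say with
$u=-e_i$. Put $L=\{e_l:l\ne i\}$. Then $L^+$ is empty, so
$\psi|_C\in\RR_1^\circ(C)$. Only the rays of direction $u$ are compatible, and
for small $\e$ the limit \eqref{limit} vanishes on all of them except $\rho$.

Now let $d\le2k+1$. By \eqref{degree}, Lemma \ref{private} applies to the set of
vectors $\hat u_E$, $E\in\Omega$. Let $w=\hat u$ and $t$ be as given there, and
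let $L$ be one of the levels $L_t$, $L_{t-1}$ of $w$. If $u'$ is compatible, then
$A$ is a layer of $-u'$. So the only compatible rays in $\Omega$ are the rays
$P_1+\rr_{\ge0}u,\dots,P_r+\rr_{\ge0}u$ of direction $u$. The points $P_h$ are
distinct modulo $\rr\one+\rr w$. By \eqref{limit}, it remains to choose $L$ so
that one of the functions $\ip{\cdot}{P_h}$ on $L$ differs from all the others
modulo constants.

This is trivial if $r=1$. If $r\ge2$, then $r|w|\le d$ gives $|w|\le k$. For
$k\ge2$ we take $L=L_t$ and use property 2 of Lemma \ref{private}. For $k=1$ we
have $r\le3$ and $\Ga_1=L_t\cup L_{t-1}$. On at least one of these two levels the
$r$ functions are not all equal modulo constants. As $r\le3$, one of them then
differs from all the others.
\end{proof}

\subsection{Generators for linear equivalence}

\begin{theo}\label{gen}
Let $C$ be a tropical curve of degree $d$, and let
$k\ge\max\{1,\lfloor d/2\rfloor\}$.
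\begin{enumerate}
\item We have $\RR_k(C)=\RR(C)$. If $C$ has full support, then also
$\RR^\circ_k(C)=\RR(C)$.
\item If $C$ is smooth and has full support, then $\RR_1^\circ(C)=\RR(C)$.
\end{enumerate}
In particular, the principal divisors on any tropical curve are exactly the
divisors $\divv\ph$ with $\ph\in\RR(C)$.
\end{theo}

\begin{proof}
By Proposition \ref{reduce} and Lemma \ref{ends}, we must show for each vertex
$V$ that $Q_k(V)=0$ in the first case, and that $Q_1(V)=0$ in the second.

In the first case $d\le2k+1$. By Lemma \ref{local}, we may apply Lemma
\ref{private} to any nonempty set of vectors $\hat u_E$ with $E\ni V$. Remove
these vectors one at a time in the order it provides. We obtain a numbering
$E_1,\dots,E_r$ of the edges and layers $A_1,\dots,A_r$ for which the matrix with
entries $\gamma_{A_h^c}(u_{E_l})=\gamma_{A_h}(\hat u_{E_l})$ is triangular, with
ones on the diagonal. Hence $Q_k(V)=0$.

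In the second case, let $u,u',u''$ be the directions at $V$, so that
$u+u'+u''=0$. We claim that one of them shares no layer with the other two.
Otherwise, after renaming, $u$ shares a layer $A'$ with $u'$ and a layer $A''$
with $u''$. Since the layers of $u$ are nested, we may assume $A'\subseteq A''$.
Now $(A'')^c$ is a layer of $-(u+u'')=u'$. Thus $u'$ has the two disjoint layers
$A'$ and $(A'')^c$, which is impossible.

Say that $u$ shares no layer. Its gaps in degree $1$ have greatest common divisor
$1$, so $(1,0,0)$ is zero in $Q_1(V)$. By \eqref{cake}, the slope vectors of the
functions $x_i-x_j$ are also zero in $Q_1(V)$. As two of the directions extend to
a lattice basis, these vectors generate all triples with sum $0$. Hence
$Q_1(V)=0$.
\end{proof}

The next proposition completes the proof of parts 3 and 4 of Theorem \ref{main}.
For $d=2,3$ optimality is clear, since forms of degree $0$ are constant.

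\begin{prop}\label{sharp}
Let $d\ge4$, $n\ge2$ and $k=\lfloor d/2\rfloor$. There is a curve of degree $d$
in $\pp^n_{tr}$ on which linear equivalence is not generated in degree $k-1$.
For $n=2$ it can be chosen with full support.
\end{prop}

\begin{proof}
Let $n=2$. Work in the chart $x_0=0$, and omit the $0$-th coordinate of exponent
vectors. Let $F$ be the form of degree $d$ with coefficient $0$ at
\[
(0,0),\quad(1,0),\quad(k,1),\quad(2k-2,2),
\]
and coefficient $-1$ at the other points of $\Ga_d$. The origin is a vertex of
$C=V(F)$, dual to the quadrilateral with these four corners. Three of the
directions there are
\[
u=(0,-1),\qquad u'=(1,2-k),\qquad u+u'=(1,1-k).
\]

No difference $(p,q)$ of two points of $\Ga_{k-1}$ has scalar products of
strictly opposite signs with $u$ and $u'$. For, up to sign, this would mean
$q\ge1$ and $p\ge(k-2)q+1$, and then $p+q\ge k$. Consequently, in any subset of
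$\Ga_{k-1}$, a point that maximizes $\ip{\cdot}{u+u'}$ maximizes both
$\ip{\cdot}{u}$ and $\ip{\cdot}{u'}$. So for every function in $\RR_{k-1}(C)$,
the slope at the origin along $u+u'$ is the sum of the slopes along $u$ and $u'$.
A tent function on one of the three edges, starting at the origin, violates this
relation. Its divisor is principal by Theorem \ref{gen}. It is not the divisor of
an element of $\RR_{k-1}(C)$, since a bounded function is determined by its
divisor up to a constant.

For $n>2$, embed $\pp^2_{tr}$ in $\pp^n_{tr}$ by repeating the last coordinate.
This preserves the degree of $C$, and forms restrict to forms of the same degree.
\end{proof}

\begin{ex}
Part 2 of Theorem \ref{gen} does not extend to curves that are smooth in the
wider sense of \cite{MZ}, where higher valence is allowed. The vectors
\[
(1,-6,-2,0),\quad(2,1,1,0),\quad(1,2,1,0),\quad(-4,3,0,0)
\]
have sum zero, and any three of them form a basis of $\zz^4/\zz\one$. For a
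nonempty set $S\subseteq\{0,1,2,3\}$, take the maximum over $S$ of the
coordinates of each vector. Unless $S=\{3\}$, the first two maxima have odd sum,
and so do the last two. Hence at a vertex with these directions and weights $1$,
the divisor of every linear form has an even coefficient.

Full support cannot simply be dropped either. If two rays have the same
direction, and this direction has pairwise distinct coordinates, then every
function in $\RR_1(C)$ has the same limit on both.
\end{ex}

\section{The group law on a tropical curve}\label{lawsec}
\subsection{The finite part}

Orient the edges of $C$. A \emph{weighted chain} is an integer combination of
terms $m_E[P,Q]$, where $[P,Q]$ is an oriented segment in an edge $E$. We regard
it as a family $\sigma$ of step functions $\sigma_E\colon E\to m_E\zz$ with
bounded support, ignoring their values at finitely many points. The rule
$\partial[P,Q]=Q-P$ gives a boundary $\partial\sigma\in\Div^0(C)$. The weighted
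chains without boundary form the subgroup $\Lambda\subseteq H_1(C,\zz)$ of
Theorem \ref{main}. It has finite index, so it is a lattice in $H_1(C,\rr)$.

\begin{Def}
The group $\Phi(C)$ is the quotient of $\Div^0(C)$ by the boundaries of weighted
chains.
\end{Def}

Fix a prime $p$, and let $v$ be the $p$-adic valuation. Start with the vertices
of $C$, each being the \emph{root} of its own component. Insert the bounded edges
one at a time, in order of increasing $v(m_E)$. Suppose that an edge $E$ joins
two different components, with roots $U$ and $U'$ named so that
$v(m_U)\le v(m_{U'})$. Then we make $U$ the root of the union, and record the
pair $(U',E)$.

\begin{prop}\label{phi}
The group $\Phi(C)$ is finite, and its $p$-primary part is
\[
\bigoplus_{(U',E)}\zz\big/p^{\,v(m_E)-v(m_{U'})}\zz ,
\]
where the sum runs over the recorded pairs. In particular, $\Phi(C)=0$ if all
bounded edges have weight $1$.
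\end{prop}

\begin{proof}
Modulo boundaries, every divisor can be moved to the vertices. A weighted chain
whose boundary is supported on the vertices is constant on each edge and zero on
the rays. So $\Phi(C)$ is the degree zero part of $\bigoplus_V\zz\,m_VV$, modulo
one relation $m_E(V'-V)$ for each bounded edge $E=[V,V']$. This group is finitely
generated. Since $C$ is connected, it is killed by the least common multiple of
the weights, and so it is finite.

Now localize at $p$. The divisors $p^{v(m_{U'})}(U'-U)$, one for each recorded
pair, form a basis of the degree zero part, by a triangular change of basis. When
an edge $E=[V,V']$ is inserted, the earlier relations allow us to replace $V$ and
$V'$ in $p^{v(m_E)}(V'-V)$ by the roots of their components. If the components
coincide, the new relation is redundant. Otherwise it becomes
$\pm p^{v(m_E)}(U'-U)$. The presentation is now diagonal.
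\end{proof}

\begin{remark}
The pairing used here is the elder rule of persistent homology. A structure
theorem of the same kind for weighted simplicial homology is proved in \cite{LR}.
\end{remark}

\begin{ex}\label{all}
Let $n_1,\dots,n_r$ be positive divisors of an integer $M\ge1$. Let $C$ be the
union of a horizontal line of weight $M$ and $r+1$ vertical lines of weights
$1,M/n_1,\dots,M/n_r$, meeting it in $V_0,\dots,V_r$. Then $\Phi(C)$ has
generators $(M/n_l)(V_l-V_0)$ and relations $M(V_l-V_0)$. Hence
$\Phi(C)\cong\bigoplus_l\zz/n_l\zz$.
\end{ex}

\subsection{An explicit map to a torus}

Let $ds$ denote lattice length. On chains with real coefficients, define the
scalar product
\[
(\sigma,\tau)=\sum_E\frac1{m_E}\int_E\sigma_E\,\tau_E\,ds ,
\]
and let $\pi(\sigma)$ be the orthogonal projection of $\sigma$ to $H_1(C,\rr)$.

\begin{lem}\label{abel}
The map $\pi$ sends the weighted chains onto $H_1(C,\rr)$. A divisor is principal
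if and only if it equals $\partial\sigma$ for a weighted chain $\sigma$ with
$\pi(\sigma)=0$.
\end{lem}

\begin{proof}
Let $E_1,\dots,E_g$ be the bounded edges outside a spanning tree. Let
$z_1,\dots,z_g$ be the basis of $H_1(C,\zz)$ in which $z_l$ has coefficient $1$
on $E_l$ and $0$ on the other $E_h$. If $\sigma=m_{E_l}[P,Q]$ lies in $E_l$, then
$(\sigma,z_l)$ is the signed lattice length of $[P,Q]$, and $(\sigma,z_h)=0$ for
$h\ne l$. Integer combinations of such chains have arbitrary scalar products with
$z_1,\dots,z_g$. This proves surjectivity.

For $\ph\in\RR(C)$, the weighted chain $\sigma_E=m_E\,d\ph/ds$ has boundary
$-\divv\ph$. It satisfies $(\sigma,z)=\int_zd\ph=0$ for every cycle $z$.
Conversely, let $\sigma$ be a weighted chain with $\pi(\sigma)=0$. Then the
integral of $(\sigma_E/m_E)\,ds$ from a base point to $P$ does not depend on the
path. It defines a function $\ph\in\RR(C)$ with $\divv\ph=-\partial\sigma$. The
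claim now follows from Theorem \ref{gen}.
\end{proof}

\subsection{Description of the group law}

Together with Proposition \ref{phi} and Example \ref{all}, the following theorem
gives parts 1 and 2 of Theorem \ref{main}.

\begin{theo}\label{law}
For every tropical curve $C$ there is a split exact sequence
\[
0\longrightarrow H_1(C,\rr)/\Lambda\longrightarrow\Jac(C)
\longrightarrow\Phi(C)\longrightarrow0 ,
\]
in which the class of $\pi(\sigma)$ is sent to the class of $\partial\sigma$, for
every weighted chain $\sigma$. In particular,
$\Jac(C)\cong(S^1)^g\times\Phi(C)$.
\end{theo}

\begin{proof}
By Lemma \ref{abel}, principal divisors are boundaries. So $\Jac(C)$ maps onto
$\Phi(C)$, and the kernel is the group of boundaries modulo principal divisors. A
boundary $\partial\sigma$ determines $\sigma$ up to $\Lambda$, and $\pi$ is the
identity on $\Lambda$. Hence $\partial\sigma\mapsto\pi(\sigma)$ is a well-defined
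homomorphism to $H_1(C,\rr)/\Lambda$. By Lemma \ref{abel} it is surjective and
vanishes on principal divisors. If $\pi(\sigma)=z\in\Lambda$, then
$\pi(\sigma-z)=0$, so $\partial\sigma=\partial(\sigma-z)$ is principal. This
proves exactness. The sequence splits because a torus is a divisible group.
\end{proof}

In genus one we recover the results of \cite{V,Y2}, now in any dimension and with
arbitrary weights on the rays.

\begin{cor}
Let $C$ have genus one, and suppose that its bounded edges have weight $1$. Let
$\overline C$ be its cycle, of lattice length $\ell$, and fix an orientation of
$\overline C$ and a point $\oo\in\overline C$. Then $P\mapsto P-\oo$ is a
bijection $\overline C\to\Jac(C)$. For the induced group law, the oriented
lattice distance from $\oo$ is an isomorphism $\overline C\to\rr/\ell\zz$.
\end{cor}

\begin{proof}
Here $\Phi(C)=0$ and $\Lambda=\zz z$, where $z$ is the oriented cycle. The scalar
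product with $z$ identifies $H_1(C,\rr)/\Lambda$ with $\rr/\ell\zz$. If $\sigma$
is the arc from $\oo$ to $P$, then $(\pi(\sigma),z)=(\sigma,z)$ is the length of
this arc.
\end{proof}

\begin{remark}
The corollary applies to every plane cubic of genus one, smooth or not. The only
interior lattice point of the Newton polygon is then a vertex of the dual
subdivision, so all interior edges of the subdivision are primitive. By Theorem
\ref{gen}, linear forms suffice to produce the group law on every cubic. By
Proposition \ref{sharp}, they no longer suffice on some singular quartics.
\end{remark}

Finally, on a smooth curve the group law is determined by hyperplane sections
alone, in every degree.

\begin{cor}
Let $C\subset\pp^n_{tr}$ be a smooth curve with full support, and let $\oo\in C$.
Let $\theta$ be any map from $C$ to an abelian group $G$. The following are
equivalent.
\begin{enumerate}
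\item The sum of the values of $\theta$ over the stable intersection of $C$ with
a hyperplane, counted with multiplicities, is the same for all hyperplanes.
\item There is a homomorphism $\chi\colon\Jac(C)\cong(S^1)^g\to G$ such that
$\theta(P)=\theta(\oo)+\chi(P-\oo)$ for all $P\in C$.
\end{enumerate}
\end{cor}

\begin{proof}
Extend $\theta$ linearly to $\Div(C)$. The first condition says that $\theta$
vanishes on $\divv\RR_1^\circ(C)$, and the second that it vanishes on all
principal divisors. These two groups coincide by Theorem \ref{gen}. Also
$\Phi(C)=0$, since all weights are $1$.
\end{proof}

\end{document}
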